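# Solitons in infinite reduced words from one linear identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glick and Pylyavskyy proved that their affine dKdV systems have $N$-soliton solutions by reducing them to Hirota's bilinear equation and quoting its soliton solutions. We obtain the same solutions, in the same generality, by elementary linear algebra. A degree count gives a three-term linear identity, and Lusztig's braid move follows by adding copies of it. Hirota's equation and the alcove model are not needed.

## 1. Introduction

**Previous work.** The main theorem of Glick and Pylyavskyy [GP, Theorem 1.3] says that affine dKdV has $N$-soliton solutions for "certain natural choices" of parameters. These choices are the vacua given by wire weights, for an arbitrary pair of glides with reduced product. Their proof has four parts.

1. Hirota's bilinear equation for chamber variables implies Lusztig's move (§3 there).
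2. Chamber labels are followed through isomorphisms of infinite networks (§5).
3. The $N$-soliton formula solves Hirota's equation. This is quoted from the Cauchy matrix literature (§6).
4. The alcove model gives positive vacua and positive speeds (§§7–8).

I know of no other proof. The sequel [GIP] follows the same route. Part 3 has other classical proofs, for example by Plücker relations [OHTI] or by Baker–Akhiezer functions [KWZ], but substituting one of them leaves the other three parts in place.

**What is new.** The solutions are those of [GP]. The proof is simpler in three ways.

- Parts 1 and 3 are replaced together by one linear identity, proved in full (Lemmas 1 and 2). No bilinear identity is proved or quoted.
- Part 2 reduces to the fact that translations commute.
- The alcove model is replaced by one observation: *the distance a wire descends is an admissible weight for it.*

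We also prove three things not verified in [GP]: the $N$-soliton solutions are positive, they satisfy the boundary conditions, and they consist of $N$ humps with no radiation.

**Credit.** Determining a function by linear conditions at pairs of points, and then using its uniqueness, is Date's direct method [D], the rational case of Krichever's construction; see [KWZ] for difference equations. The resulting identity is the standard linear problem of discrete KP [Ni]. Our point is that it applies directly to reduced words. The labels and double ratios are those of [GP], as is the last sign computation in §3.5.

We use Vandermonde's determinant and two textbook facts about the affine symmetric group [BB, §§3.3, 8.3]:

- any two reduced words for an element are connected by braid and commutation moves;
- in a reduced word, no two wires (indexed by $\mathbb Z$, as below) cross twice.

## 2. The theorem

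### The system

Fix $n\ge3$. Subscripts of vectors in $\mathbb R^n$, and of the basis vectors $e_j$, are read modulo $n$.

An *arrangement* is a bijection $g:\mathbb Z\to\mathbb Z$ with $g(p+n)=g(p)+n$. We say that *wire* $g(p)$ is at *height* $p$. Examples are the shift $\pi(p)=p+1$, the translations $T_\xi(p)=p+n\xi_p$ for $\xi\in\mathbb Z^n$, and the map $s_p$ exchanging $q$ and $q+1$ for all $q\equiv p \pmod n$. The $s_p$ generate the affine symmetric group $\hat S_n$. Conjugation by $\pi$ is denoted $\rho$, so $\rho(s_p)=s_{p+1}$.

A *glide* of offset $d$ is an element $u\in\hat S_n$ with $u(p)\equiv p+d \pmod n$ for all $p$. Fix glides $u,v\ne1$ of offsets $d,d'$, and words for them whose concatenation $vu$ is reduced. There are unique $U,V\in\mathbb Z^n$ with
$$u=T_U\pi^{d},\qquad v=\pi^{d'}T_V .$$
Translations commute, so $vu=\rho^{d'}(u)\rho^{-d}(v)$. These two reduced words are therefore connected by moves. Give the letters positive weights, and transform the weights by Lusztig's rules
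$$
\begin{aligned}
s_p(a)\,s_q(b)\,s_p(c)&\to s_q\Big(\frac{bc}{a+c}\Big)\,s_p(a+c)\,s_q\Big(\frac{ab}{a+c}\Big) &&(q-p\equiv\pm1),\\
s_p(a)\,s_q(b)&\to s_q(b)\,s_p(a) &&(q-p\not\equiv0,\pm1).
\end{aligned}\tag{1}
$$
This defines a map $F$ from weights of $vu$ to weights of $\rho^{d'}(u)\rho^{-d}(v)$. Our proof works for any choice of the sequence of moves.

To *read* a word from an arrangement, apply its letters from left to right. The letter $s_p$ replaces the current arrangement $g$ by $gs_p$. It crosses the *upper* wire $i=g(p+1)$ with the *lower* wire $j=g(p)$, and likewise their translates by multiples of $n$.

Wire weights $\alpha\in\mathbb R^n$ are *admissible* if $\alpha_i>\alpha_j$ at every crossing when $vu$ is read from $v^{-1}$. The differences $\alpha_i-\alpha_j$ along $v$ form the *initial carrier* $z_{-\infty}$, and those along $u$ form the *vacuum* $w$.

Following [GP, §§1.3, 2.1], a *solution of affine dKdV* is a family of positive states $y(x,m)$ and carriers $z(x,m)$, indexed by position $x\in\mathbb Z$ and time $m\in\mathbb Z$, such that
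$$F\big(z(x,m),y(x,m)\big)=\big(y(x,m+1),z(x+1,m)\big),\tag{2}$$
$$\lim_{x\to\pm\infty}y(x,m)=w,\qquad \lim_{x\to-\infty}z(x,m)=z_{-\infty}.\tag{3}$$

### The solutions

Let $f(t)=\prod_{j=1}^n(t-\alpha_j)$. A *gap* is an open interval between consecutive distinct roots of $f$. *Soliton data* consist of numbers $A_1,\dots,A_N>0$ and $2N$ distinct reals $b_k,c_k$, where for each $k$ the points $b_k,c_k$ lie in a common gap and $f(b_k)=f(c_k)$. For $\sigma\in\mathbb Z^n$ put
$$B_{kj}=\frac{b_k-\alpha_j}{c_k-\alpha_j},\qquad X_k(\sigma)=A_k\prod_{j=1}^nB_{kj}^{\sigma_j},\qquad Z_{kl}=\frac{(b_k-b_l)(c_k-c_l)}{(b_k-c_l)(c_k-b_l)},$$
and
$$\tau(\sigma)=\sum_{S\subseteq\{1,\dots,N\}}\ \prod_{\{k<l\}\subseteq S}Z_{kl}\prod_{k\in S}X_k(\sigma),\qquad
a_{ij}(\sigma)=(\alpha_i-\alpha_j)\frac{\tau(\sigma)\,\tau(\sigma+e_i+e_j)}{\tau(\sigma+e_i)\,\tau(\sigma+e_j)}.$$

Define the *label* $\sigma(g,p)\in\mathbb Z^n$ by requiring that, for $1\le j\le n$, the lowest wire congruent to $j$ at a height greater than $p$ is $j+n\sigma_j$. Directly from this definition,
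$$
\begin{aligned}
\sigma(g,p)&=\sigma(g,p-1)+e_{g(p)},\\
\sigma(gs_q,p)&=\sigma(g,p)\qquad(q\not\equiv p),\\
\sigma(T_\xi\, g\,\pi^r,p)&=\xi+\sigma(g,p+r).
\end{aligned}\tag{4}
$$

When the letter $s_p$ is read at $g$, give it the weight
$$a_{ij}\big(\sigma(g,p-1)\big),\qquad i=g(p+1),\quad j=g(p).$$
This depends only on $p$ modulo $n$. Indeed, replacing $p$ by $p+n$ adds $(1,\dots,1)$ to the label, and $\prod_jB_{kj}=f(b_k)/f(c_k)=1$.

**Theorem.** *Let $u,v$ be as above.*

**(a)** *Admissible weights exist. For all admissible weights and all $N\ge0$, soliton data exist.*

**(b)** *For all admissible weights and all soliton data, $\tau$ is positive, and*
$$y(x,m)=\text{the weights of $u$ read from }T_{xU-mV},$$
$$z(x,m)=\text{the weights of $v$ read from }T_{xU-mV}\,v^{-1}$$
*form a solution of affine dKdV.*

These are the $N$-soliton solutions of [GP, §§5–6]. Modulo $(1,\dots,1)$, the vectors $U,V$ are the trajectories $t(u),t(\tilde v)$ used there. The case $N=0$ says that $F(z_{-\infty},w)=(w,z_{-\infty})$, so this property of the vacuum needs no separate proof.

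## 3. Proof

### 3.1. Parameters and positivity

Let $\alpha_r$ be the initial height of wire $r$ minus its final height, when $vu$ is read from $v^{-1}$. This *descent* depends only on $r$ modulo $n$. Two wires cross at most once, so the upper wire of a crossing starts above the lower wire and ends below it. It therefore has the larger descent, and $\alpha$ is admissible.

Now let $\alpha$ be any admissible vector. It is not constant, so there is a gap. On each gap, $\log|f|$ is strictly concave and tends to $-\infty$ at both ends. Each value below the maximum is thus taken exactly twice, and different values give nested pairs of points. This proves (a).

It also shows that, for any soliton data, the intervals with endpoints $b_k,c_k$ are nested or disjoint. So for $k\ne l$, the function $(t-b_l)/(t-c_l)$ has the same sign at $b_k$ and $c_k$, which means $Z_{kl}>0$. Since $B_{kj}>0$ as well, $\tau$ is positive, and so are $y$ and $z$.

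### 3.2. The linear identity

**Lemma 1.** *There are nonzero rational functions $\psi_\sigma(t)$, of degree $N+\sigma_1+\dots+\sigma_n$ at infinity, such that for all $\sigma,i,j$,*
$$\psi_{\sigma+e_j}-\psi_{\sigma+e_i}=a_{ij}(\sigma)\,\psi_\sigma.\tag{5}$$

For $N=0$ this is just $(t-\alpha_j)-(t-\alpha_i)=\alpha_i-\alpha_j$. Each soliton adds one degree and one linear condition.

*Proof.* Put
$$E_\sigma(t)=\prod_{j=1}^n(t-\alpha_j)^{\sigma_j},\qquad L_k(\psi)=\psi(c_k)+\psi(b_k)\,A_k\prod_{l\ne k}\frac{c_k-c_l}{b_k-c_l}.$$
Call $\psi$ *glued* if $L_1(\psi)=\dots=L_N(\psi)=0$. The $N\times N$ matrix with entries $L_k(t^rE_\sigma)$, $0\le r<N$, has determinant
$$D(\sigma)=\tau(\sigma)\prod_{k<l}(c_l-c_k)\prod_kE_\sigma(c_k).\tag{6}$$
Indeed, each row is a combination of two Vandermonde rows. Take the term that uses $b_k$ in the rows $k\in S$ and $c_k$ in the others, and divide it by the two products in (6). What remains is $\prod_{k\in S}X_k(\sigma)$ times one factor for each pair $k<l$. That factor is $Z_{kl}$ if $k,l\in S$, and $1$ otherwise.

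As $D(\sigma)\ne0$, the polynomials $P$ of degree at most $N$ with $E_\sigma P$ glued form a line, spanned by a monic $P_\sigma$ of degree $N$. Set $\psi_\sigma=E_\sigma P_\sigma$. The function
$$\psi_{\sigma+e_j}-\psi_{\sigma+e_i}=E_\sigma\big[(t-\alpha_j)P_{\sigma+e_j}-(t-\alpha_i)P_{\sigma+e_i}\big]$$
is glued. The leading terms in the bracket cancel, so the bracket has degree at most $N$. It therefore equals $aP_\sigma$ for a constant $a$.

It remains to identify $a$. Let $C_r$ be the column vector $\big(L_k((t-\alpha_i)^rE_\sigma)\big)_k$. A unitriangular change of basis gives
$$D(\sigma)=\det(C_0,\dots,C_{N-1}),\qquad D(\sigma+e_i)=\det(C_1,\dots,C_N).$$
Expanding $P_\sigma$ in powers of $t-\alpha_i$ gives a linear relation $C_N+\dots+P_\sigma(\alpha_i)C_0=0$. Hence
$$P_\sigma(\alpha_i)=(-1)^N D(\sigma+e_i)/D(\sigma).$$
Now put $t=\alpha_i$ in the bracket:
$$a=(\alpha_i-\alpha_j)\frac{P_{\sigma+e_j}(\alpha_i)}{P_\sigma(\alpha_i)}=(\alpha_i-\alpha_j)\frac{D(\sigma)\,D(\sigma+e_i+e_j)}{D(\sigma+e_i)\,D(\sigma+e_j)}.$$
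The two products in (6) cancel in this ratio, so $a=a_{ij}(\sigma)$. ∎

### 3.3. Lusztig's moves

**Lemma 2.** *Read two words that differ by one move from the same arrangement. If the weights of the first are positive, then the weights of the second are obtained from them by* (1).

*Proof.* Letters outside the move are read at the same arrangements in both words, so they keep their weights. Let $g$ be the arrangement just before the letters of the move.

If $q-p\not\equiv0,\pm1$, then $s_q$ changes none of $g(p)$, $g(p+1)$ and $\sigma(g,p-1)$. This settles commutation moves.

For a braid move, rename the wires at heights $p,p+1,p+2$ as $1,2,3$. Put $\sigma=\sigma(g,p-1)$, and abbreviate $\psi=\psi_\sigma$, $\psi_1=\psi_{\sigma+e_1}$, $\psi_{12}=\psi_{\sigma+e_1+e_2}$, and so on. Let $a,b,c$ be the weights of $s_ps_{p+1}s_p$, and $a',b',c'$ those of $s_{p+1}s_ps_{p+1}$. By (4) and (5),
$$
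\begin{aligned}
\psi_1-\psi_2&=a\,\psi, & \psi_{12}-\psi_{23}&=b\,\psi_2, & \psi_2-\psi_3&=c\,\psi,\\
\psi_{12}-\psi_{13}&=a'\psi_1, & \psi_1-\psi_3&=b'\psi, & \psi_{13}-\psi_{23}&=c'\psi_3 .
\end{aligned}
$$
Adding the two outer equations in each row gives $b'\psi=(a+c)\psi$ and
$$b\,\psi_2=a'\psi_1+c'\psi_3=(a'+c')\psi_2+(aa'-cc')\psi .$$
Since $\psi$ and $\psi_2$ have different degrees,
$$b'=a+c,\qquad b=a'+c',\qquad aa'=cc'.\tag{7}$$
Solving for either triple in terms of the other gives (1). ∎

### 3.4. The equation of motion

Put $\xi=xU-mV$ and $g=T_\xi v^{-1}=T_{\xi-V}\pi^{-d'}$. Reading $vu$ from $g$ gives $(z(x,m),y(x,m))$. The moves (1) preserve positivity, so by Lemma 2 the image of this pair under $F$ is obtained by reading $\rho^{d'}(u)\rho^{-d}(v)$ from $g$.

By (4), reading $\rho^r$ of a word from an arrangement $h$ gives the same weights as reading the word itself from $h\pi^r$. So the first factor carries the weights of $u$ read from $T_{\xi-V}$, which are $y(x,m+1)$. It ends at the arrangement $T_{\xi+U-V}\pi^{d-d'}$. The second factor then carries the weights of $v$ read from $T_{\xi+U-V}\pi^{-d'}=T_{\xi+U}v^{-1}$, which are $z(x+1,m)$. This proves (2).

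### 3.5. The boundary conditions

We first show that $\mu_k=\sum_jU_j\log B_{kj}$ is nonzero.

When $u$ is read from the identity, wire $j$ has descent $d+nU_j$. Wires that cross have different descents, so $U$ is not constant. If $U_i>U_j$, then wire $i$ descends at least $n$ more than the nearest wire below it congruent to $j$. It must cross that wire from above, so $\alpha_i>\alpha_j$.

Suppose $c_k<b_k$; the other case reverses all signs. Then $\log B_{kj}$ is positive for $\alpha_j$ to the left of the gap containing $b_k$, and negative for $\alpha_j$ to its right. Let $M$ be the largest $U_j$ on the left. By the previous paragraph, $U_j\ge M$ on the right. Since $\sum_j\log B_{kj}=0$,
$$\mu_k=\sum_j(U_j-M)\log B_{kj}<0,$$
because no term is positive and some term is nonzero.

By (4), each coordinate of $y(x,m)$ or $z(x,m)$ has the form
$$a_{ij}(\sigma^0+xU-mV),\tag{8}$$
with $i,j,\sigma^0$ independent of $x$ and $m$. The corresponding coordinate of $w$ or $z_{-\infty}$ is $\alpha_i-\alpha_j$.

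As $x\to+\infty$ or $x\to-\infty$, each $X_k$ tends to $0$ or $\infty$, since $\mu_k\ne0$. The single term $S=\{k:X_k\to\infty\}$ then dominates all four values of $\tau$ in (8). The double ratio of a single term is $1$, so (8) tends to $\alpha_i-\alpha_j$. This proves (3) and completes the proof of the theorem. ∎

**Remark (singular parameters).** In [GP, §6] the formula is also written without sign or gap conditions. The proof covers this case too. The relations (7) are rational identities in the $A_k,b_k,c_k$, and their derivation applies to generic values of these. So they hold wherever the six weights are defined. By §3.4, equation (2) holds for all complex parameters with $f(b_k)=f(c_k)$, as long as the values of $\tau$ involved are defined and nonzero.

## 4. Complement: $N$ humps and no radiation

This section is not needed to recover what is proved in [GP]. It shows that the solutions have the shape described there.

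Let $\nu_k=\sum_jV_j\log B_{kj}$. When $v$ is read from $v^{-1}$, wire $j$ has descent $d'+nV_j$. So the argument of §3.5 shows that $\nu_k$ has the same strict sign as $\mu_k$. Define the *centre* of the $k$-th soliton by
$$x_k=(\nu_km-\log A_k)/\mu_k .$$
It moves with speed $\nu_k/\mu_k>0$.

Fix a coordinate (8) of the state, and write $X_k=X_k(\sigma^0+xU-mV)$. Then $X_k=\gamma_ke^{\mu_k(x-x_k)}$, where $\gamma_k>0$ is independent of $x$, $m$ and the $A_l$. If only soliton $k$ were present, this coordinate would equal $(\alpha_i-\alpha_j)(1+h_k(X_k))$, where
$$h_k(X)=\frac{(1-B_{ki})(1-B_{kj})\,X}{(1+B_{ki}X)(1+B_{kj}X)} .$$
As a function of $\log X$, this is a single nonzero hump, upward or downward, with exponentially decaying tails.

**Proposition.** *If at time $m$ the centres are pairwise at least $R>0$ apart, then for all $x$,*
$$\frac{a_{ij}(\sigma^0+xU-mV)}{\alpha_i-\alpha_j}=1+\sum_{k=1}^Nh_k(\theta_kX_k)+O(e^{-\varepsilon R}).$$
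*Here $\varepsilon=\frac12\min_k|\mu_k|$, and $\theta_k=\prod_{l\in S_k}Z_{kl}$ with $S_k=\{l:\mu_l(x_k-x_l)>0\}$. The implied constant is independent of $x$, $m$, $R$ and the $A_l$.*

*Proof.* Put $\eta_k=X_k/(1+X_k)$, and divide each of the four values of $\tau$ by $\prod_k(1+X_k)$. Each becomes a convex combination of fixed positive constants, with coefficients $\prod_{k\in S}\eta_k\prod_{k\notin S}(1-\eta_k)$. The left side is therefore a fixed smooth, hence Lipschitz, function $G(\eta)$ on the closed cube $[0,1]^N$.

Consider the edge of the cube where $\eta_l=1$ for $l\in S_k$ and $\eta_l=0$ for the other $l\ne k$. Only the terms $S_k$ and $S_k\cup\{k\}$ survive there, so $G=1+h_k(\theta_kX_k)$ on this edge.

Given $x$, let $x_k$ be a nearest centre. For $l\ne k$ we have $|x-x_l|\ge R/2$, and $x-x_l$ has the sign of $x_k-x_l$. So $\eta$ is within $O(e^{-\varepsilon R})$ of the point of that edge with the same $k$-th coordinate. Also $h_l(\theta_lX_l)=O(e^{-\varepsilon R})$ for $l\neq k$. The estimate follows. ∎

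The $A_k$ can be chosen to put the centres anywhere at time $0$. Placing them far apart, in order of speed, gives $N$ separated humps for all $m\ge0$. If the speeds are distinct, then for any $A_k$ the separation tends to infinity as $m\to\pm\infty$. In both limits the solution is uniformly asymptotic to a superposition of the same $N$ one-soliton profiles, and only the phases $\theta_k$ change.
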